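\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{{\bf k}}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ver}{\operatorname{vert}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\facet}{\operatorname{facet}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sol}{{\mathcal S}_{\beta,w}}

\title{{\bf A direct count of logarithm-free $A$-hypergeometric series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Saito's dimension formula for logarithm-free $A$-hypergeometric
series directly from the differential equations, without Gr\"obner
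deformations or the theory of canonical series. When the convex hull of $A$
is a simplex, Taylor expansion at one point shows that this dimension is the
rank. Saito's description of the exceptional set and his Cohen--Macaulay
criterion follow in a few lines.
\end{abstract}

\section{Introduction}

The $A$-hypergeometric system $M_A(\beta)$ of \cite{GZK} is attached to a
configuration $A$ of lattice points and a parameter $\beta$. A generic weight
$w$ determines a triangulation $\Delta_w$ of $\conv(A)$ and a space $\Sol$ of
logarithm-free series solutions. Saito \cite[Theorem 4.6]{Saito} expressed
$\dim\Sol$, for every $\beta$, through the volumes of the faces
$\tau\in\Delta_w$ and certain finite sets $E_\tau(\beta)$. The purpose of this
paper is a short and self-contained proof of that theorem
(Theorem \ref{thm:main}).

The proof in \cite{Saito} starts from the results of \cite[\S 3.4]{SST} on
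canonical series, which replace $\dim\Sol$ by the number of fake exponents
with minimal negative support; on this step see also
\cite[Theorem 5.4]{DMM}. It then constructs such exponents by polyhedral
decomposition and integer programming, and sorts them by faces.

We need none of these tools. To an exponent $u$ we attach the set $I(u)$ of
indices $j$ with $u_j\notin\NN$, and we make three observations. After a
rescaling of the monomials, each equation says that two coefficients are equal
or that one is zero, so there is one solution for each minimal $I(u)$ in each
lattice coset (Lemma \ref{lem:solve}). This solution is in the direction of
$w$ exactly when $I(u)$ is a face of $\Delta_w$ (Lemma \ref{lem:direction}).
The cosets available to a face $\tau$ form the inverse image of
$E_\tau(\beta)$ under a homomorphism with kernel of order $\vol(\tau)$
(Lemma \ref{lem:cosets}). Inclusion--exclusion then gives the formula, as in
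\cite{Saito}. The argument also makes explicit a multiplicity with which the
terms of the formula must be counted (Example \ref{ex}).

When $\conv(A)$ is a simplex, Saito showed that $\dim\Sol$ is the rank by
excluding logarithms from canonical series. We obtain this instead from one
Taylor expansion, in which logarithms never arise (Theorem \ref{thm:rank}),
and deduce his two theorems on the exceptional set
(Theorems \ref{thm:exceptional} and \ref{thm:CM}). The classification of
analytic $\mathcal D$-modules at the end of \cite{Saito} is a separate
application, which we do not treat.

Our series are, up to scalars, those of \cite[Proposition 3.4.13]{SST}, and
the rescaling is a variant of the $\Gamma$-series of \cite{GZK}. The closest
later work is that of Okuyama \cite{Okuyama}, who builds on \cite{OS}. He
normalizes coefficients over a whole coset, reduces the equations to a finite
system indexed by negative supports, and tests directions by recession cones.
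He allows logarithms, and obtains the dimension as the length of a module.
Lemma \ref{lem:solve} is in substance the logarithm-free case of his
reduction. Lemma \ref{lem:direction} is a form of the boundedness criterion
for group relaxations of integer programs \cite{HT}. We prove both from
scratch. What we offer as new is the resulting short route to Saito's theorems.

\section{Logarithm-free solutions on a coset}

In this section, we find all logarithm-free formal solutions, regardless of
direction.

Write $\NN=\{0,1,2,\dots\}$, and fix a field $\kk$ of characteristic zero. The
integer matrix $A=(a_1,\dots,a_n)=(a_{ij})$ has $d$ rows and rank $d$, and its
columns lie on an affine hyperplane missing the origin. We also write $A$ for
the set of columns. Put $L=\ker A\cap\ZZ^n$, and let $l_+,l_-\in\NN^n$ be the
positive and negative parts of $l\in L$. The toric ideal
$I_A\subset\kk[\partial]$ is generated by the binomials
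$\partial^{l_+}-\partial^{l_-}$. For $\beta\in\kk^d$, these binomials and the
Euler operators $\sum_j a_{ij}x_j\partial_j-\beta_i$ $(1\le i\le d)$ generate
a left ideal $H_A(\beta)$ of the Weyl algebra $D$, and
$M_A(\beta)=D/H_A(\beta)$.

A {\it logarithm-free series} is a formal sum of monomials $x^u$ with
coefficients in $\kk$, where $u$ runs through a coset $C$ of $L$ in $\kk^n$.
If it is nonzero, it satisfies the Euler equations exactly when $Au=\beta$ on
$C$. From now on, {\it coset} means a coset with this property. Put
\[
I(u)=\{\,j: u_j\notin\NN\,\},\qquad
X_I=\{\,C: I(u)\subset I\text{ for some }u\in C\,\}
\]
for $u\in\kk^n$ and $I\subset\{1,\dots,n\}$. Call $(C,I)$ a {\it minimal
pair} if $I$ is a minimal member of $\{I(u):u\in C\}$ under inclusion.
Equivalently,
\begin{equation}\label{eq:minimal}
C\in X_I\setminus\bigcup_{i\in I}X_{I\setminus\{i\}}.
\end{equation}

Choose a function $\gamma:\kk\to\kk\setminus\{0\}$ with
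\[
\gamma(t)=t\,\gamma(t-1)\quad(t\ne0),\qquad \gamma(0)=\gamma(-1);
\]
one value may be prescribed freely on each class modulo $\ZZ$. Set
$x^{[u]}=x^u/\prod_j\gamma(u_j)$. Then $\partial_jx^{[u]}$ is $x^{[u-e_j]}$ if
$u_j\ne0$, and is $0$ if $u_j=0$. Hence, for $p\in\NN^n$,
\begin{equation}\label{eq:shift}
\partial^p x^{[u]}=
\begin{cases}
x^{[u-p]}&\text{if } I(u-p)=I(u),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a minimal pair $(C,I)$, define
\[
B_{C,I}=\{u\in C: I(u)\subset I\}=\{u\in C: I(u)=I\},\qquad
\phi_{C,I}=\sum_{u\in B_{C,I}}x^{[u]}.
\]
The sets $B_{C,I}$ are nonempty and pairwise disjoint.

\begin{lemma}\label{lem:solve}
The solutions of $M_A(\beta)$ supported on a coset $C$ have as a basis the
series $\phi_{C,I}$ for which $(C,I)$ is a minimal pair.
\end{lemma}

\begin{proof}
Let $f=\sum_{u\in C}c_ux^{[u]}$ and $l\in L$. Every exponent in the equation
$\partial^{l_+}f=\partial^{l_-}f$ has the form $z=u-l_+=u'-l_-$, with
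$u,u'\in C$ and $u-u'=l$. Each $z_j$ is the smaller of $u_j$ and $u'_j$, which
differ by an integer. Therefore
\begin{equation}\label{eq:union}
I(z)=I(u)\cup I(u').
\end{equation}
By (\ref{eq:shift}), the coefficient of $x^{[z]}$ on the left side is $c_u$ if
$I(u')\subset I(u)$, and $0$ otherwise. The same holds on the right side with
$u$ and $u'$ exchanged. So $f$ is a solution if and only if, for all
$u,u'\in C$,
\[
c_u=c_{u'}\ \text{ when } I(u')=I(u),\qquad
c_u=0\ \text{ when } I(u')\subsetneq I(u).\qedhere
\]
\end{proof}

\section{Series in the direction of $w$}

In this section, we decide which $\phi_{C,I}$ are in the direction of a given
generic weight $w\in{\bf R}^n\setminus\{0\}$.

As in \cite{Saito}, a series on $C$ is {\it in the direction of $w$} if its
support lies in $v+\sum_{j=1}^n\QQ_{\ge0}u^{(j)}$ for some $v\in C$ and some
basis $u^{(1)},\dots,u^{(n)}$ of $\QQ^n$ with all $w\cdot u^{(j)}>0$. The
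logarithm-free solutions of this kind span the space $\Sol$. We compare the
weights of $u,u'\in C$ by the sign of $w\cdot(u-u')$.

Let $\Delta_w$ be the regular triangulation of $\conv(A)$ given by $w$, the
empty face included, and let $\ver(\tau)$ be the set of indices of the
vertices of a face $\tau$. Suppose that $V$ is the vertex set of a maximal
face, so that $(a_i)_{i\in V}$ is a basis of $\QQ^d$. For $j\notin V$, let
$b_j\in\QQ^n$ be the unique vector in $\ker A$ that agrees with $e_j$ outside
$V$. By the definition of $\Delta_w$, the point $(a_j,w_j)$ lies above the
linear span of the points $(a_i,w_i)$, $i\in V$. This says that
\begin{equation}\label{eq:positive}
w\cdot b_j>0\qquad(j\notin V).
\end{equation}

\begin{lemma}\label{lem:direction}
For a minimal pair $(C,I)$, the series $\phi_{C,I}$ is in the direction of $w$
if and only if $I=\ver(\tau)$ for some $\tau\in\Delta_w$.
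\end{lemma}

\begin{proof}
Fix $u\in B_{C,I}$. Suppose that $I$ lies in the vertex set $V$ of a maximal
face. For a large and sufficiently divisible integer $N$, the vector
$v=u-N\sum_{j\notin V}b_j$ belongs to $C$, and $v_j\in\ZZ_{\le0}$ for
$j\notin V$. Every $u'\in B_{C,I}$ then satisfies
\begin{equation}\label{eq:cone}
u'-v=\sum_{j\notin V}(u'_j-v_j)\,b_j\in\sum_{j\notin V}\NN b_j.
\end{equation}
By (\ref{eq:positive}), the $b_j$ extend to a basis of $\QQ^n$ consisting of
vectors of positive weight. Thus $\phi_{C,I}$ is in the direction of $w$.

Suppose now that $I$ lies in no such $V$. Choose $V$ so that the cone
generated by $(a_i)_{i\in V}$ contains $\sum_{i\in I}a_i$, and put
$l=-\sum_{j\in I\setminus V}b_j$. Then $w\cdot l<0$. The vector
$l+\sum_{i\in I}e_i$ is supported on $V$, and $A$ maps it to
$\sum_{i\in I}a_i$, so it is nonnegative. In particular $l_j\ge0$ for
$j\notin I$. Hence $u+Nl\in B_{C,I}$ for every $N\in\NN$ with $Nl\in L$, and
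the weight is not bounded below on the support of $\phi_{C,I}$.
\end{proof}

\begin{corollary}\label{cor:basis}
The series $\phi_{C,I}$, where $(C,I)$ is a minimal pair and $I$ is the vertex
set of a face of $\Delta_w$, form a basis of $\Sol$.
\end{corollary}

\begin{proof}
A solution in the direction of $w$ is a combination of series $\phi_{C,I}$ by
Lemma \ref{lem:solve}. Their supports are disjoint, so they are independent,
and each one that occurs is itself in the direction of $w$. Now apply
Lemma \ref{lem:direction}.
\end{proof}

\section{Finite sets $E_\tau(\beta)$ and the dimension formula}

In this section, we count the basis of Corollary \ref{cor:basis}.

Let $\tau\in\Delta_w$ and $I=\ver(\tau)$. Following \cite{Iso,Saito}, put
\begin{gather*}
G_\tau=\kk(A\cap\tau)/\ZZ(A\cap\tau),\qquad
\vol(\tau)=\Bigl[\ZZ(A\cap\tau):\sum_{i\in I}\ZZ a_i\Bigr],\\
E_\tau(\beta)=\{\,\lambda\in G_\tau:
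\beta-\lambda\in\NN A+\ZZ(A\cap\tau)\,\}.
\end{gather*}
In particular $G_\emptyset=0$ and $\vol(\emptyset)=1$. Let
$T_\tau=(\kk/\ZZ)^I$, regarded as a subgroup of $(\kk/\ZZ)^n$. Since
$(a_i)_{i\in I}$ is a basis of $\kk(A\cap\tau)$, the matrix $A$ induces a
surjection
\[
\pi_\tau:T_\tau\longrightarrow G_\tau
\]
whose kernel has order $\vol(\tau)$. A coset $C$ is determined by its image in
$(\kk/\ZZ)^n$, and we identify the two. Then $X_\tau:=X_I$ is a subset of
$T_\tau$.

\begin{lemma}\label{lem:cosets}
We have $X_\tau=\pi_\tau^{-1}(E_\tau(\beta))$, and this set is finite.
\end{lemma}

\begin{proof}
The class of $t\in\kk^I$ lies in $X_\tau$ if and only if $A(t+m)=\beta$ for
some $m\in\ZZ^n$ that is nonnegative outside $I$. This means that
$\beta-At\in\NN A+\sum_{i\in I}\ZZ a_i$. Each $a\in A\cap\tau$ has a positive
multiple $Na$ in $\sum_{i\in I}\ZZ a_i$, and $-a=(N-1)a-Na$. Hence
\begin{equation}\label{eq:monoid}
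\NN A+\sum_{i\in I}\ZZ a_i=\NN A+\ZZ(A\cap\tau),
\end{equation}
which gives the equality. Any two such vectors $At$ differ by an element of
$\ZZ A\cap\QQ(A\cap\tau)$, and $\sum_{i\in I}\ZZ a_i$ has finite index in this
lattice. This gives the finiteness.
\end{proof}

We say that a basis element $\phi_{C,\ver(\tau)}$ has {\it type}
$(\tau,\lambda)$, where $\lambda=\pi_\tau(C)\in E_\tau(\beta)$. Let
$\facet(\tau)$ be the set of faces obtained by deleting one vertex of $\tau$.
For a nonempty subset $F\subset\facet(\tau)$, let $\tau_F$ be the intersection
of its members. Inclusions of faces induce maps between the groups $G$. Let
$m(F,\lambda)$ be the number of $\mu\in G_{\tau_F}$ that map to $\lambda$ in
$G_\tau$, and into $E_{\tau'}(\beta)$ for every $\tau'\in F$.

\begin{theorem}[{Saito \cite[Theorem 4.6]{Saito}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item For $\tau\in\Delta_w$ and $\lambda\in E_\tau(\beta)$, the number of
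basis elements of type $(\tau,\lambda)$ is
\[
N(\tau,\lambda)=\vol(\tau)-\sum_{\emptyset\ne F\subset\facet(\tau)}
(-1)^{|F|-1}\,m(F,\lambda)\vol(\tau_F).
\]
\item $\displaystyle
\dim\Sol=\sum_{\tau\in\Delta_w}\ \sum_{\lambda\in E_\tau(\beta)}
N(\tau,\lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The fibre $Y=\pi_\tau^{-1}(\lambda)$ has $\vol(\tau)$ elements, and lies in
$X_\tau$ by Lemma \ref{lem:cosets}. By (\ref{eq:minimal}), we must count
$Y\setminus\bigcup_{\tau'\in\facet(\tau)}X_{\tau'}$. For $F\ne\emptyset$, the
set $Y\cap\bigcap_{\tau'\in F}X_{\tau'}$ lies in
$\bigcap_{\tau'\in F}T_{\tau'}=T_{\tau_F}$. On this group, $\pi_\tau$ and the
$\pi_{\tau'}$ factor through $\pi_{\tau_F}$. By Lemma \ref{lem:cosets}, the
set is therefore the union of $m(F,\lambda)$ fibres of $\pi_{\tau_F}$, each of
size $\vol(\tau_F)$. Inclusion--exclusion gives the first statement, and
Corollary \ref{cor:basis} gives the second.
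\end{proof}

In \cite{Saito}, the alternating sum is indexed by facets
$\tau_1,\dots,\tau_i$ and the condition ``$E_{\tau_i}(\beta)\ni\lambda$''.
Since $\lambda$ and $E_{\tau_i}(\beta)$ live in different groups, this has to
be interpreted. We have taken one term for each class $\mu$. The next example
shows that counting each $F$ at most once would make the formula false.

\begin{example}\label{ex}
Let
\[
A=\begin{pmatrix}2&0&0&1&0\\0&2&0&0&1\\0&0&2&1&1\end{pmatrix},\qquad
\beta=a_4+a_5,
\]
and let $\Delta_w$ consist of the triangle $\tau_{123}$ with vertices
$a_1,a_2,a_3$ and its faces. The cosets in $X_{\{1,2,3\}}$ are distinguished by
the parities of $u_4$ and $u_5$, and are represented by
\[
(0,0,0,1,1),\quad(\tfrac12,\tfrac12,1,0,0),\quad
(\tfrac12,0,\tfrac12,0,1),\quad(0,\tfrac12,\tfrac12,1,0).
\]
No entry is a negative integer, so each coset belongs to exactly one minimal
pair, and $\dim\Sol=4$.

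The edges $\tau_{12},\tau_{13},\tau_{23}$ have volumes $1,2,2$. We have
$E_{\tau_{12}}(\beta)=\{0,(a_1+a_2)/2\}$, and $E_\tau(\beta)=\{0\}$ for all
other faces. Both elements of $E_{\tau_{12}}(\beta)$ map to $0$ in
$G_{\tau_{123}}$. Thus $m(\{\tau_{12}\},0)=2$, and
\[
N(\tau_{123},0)=4-(2\cdot1+2+2)+3-1=0.
\]
The three edges and the empty face contribute $1$ each, and the vertices
contribute $0$. If $\tau_{12}$ were counted only once above, the total would
be $5$.
\end{example}

\begin{remark}\label{rem:fake}
Saito states the first part of Theorem \ref{thm:main} as a count of fake
exponents with minimal negative support. We check that the two counts agree.
For generic $w$, the initial ideal ${\rm in}_w(I_A)$ is a monomial ideal. It
is spanned by the $\partial^p$ such that $Ap=Aq$ and $w\cdot p>w\cdot q$ for
some $q\in\NN^n$. A {\it fake exponent} is a vector $v$ with $Av=\beta$ such
that these monomials kill $x^v$. The nonintegral coordinates occupy the same
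positions throughout a coset, so $v$ has {\it minimal negative support}
exactly when it lies in some $B=B_{C,I}$.

Let $v\in B$. If $\partial^px^v\ne0$ with $p,q$ as above, then
$I(v-p+q)\subset I(v-p)=I$, so $v-p+q$ is an element of $B$ of smaller weight.
Hence an element of least weight in $B$ is a fake exponent. Conversely,
suppose that $u\in B$, $l=v-u\ne0$ and $w\cdot l\ge0$. Then $\partial^{l_+}$
lies in the monomial ideal ${\rm in}_w(I_A)$, while $\partial^{l_+}x^v\ne0$ by
(\ref{eq:shift}) and (\ref{eq:union}). Hence a fake exponent in $B$ is the
unique element of least weight.

By (\ref{eq:cone}) and the second half of the proof of
Lemma \ref{lem:direction}, a least weight exists exactly when $I$ is the
vertex set of a face. So the basis elements of type $(\tau,\lambda)$
correspond bijectively to the fake exponents $v$ with minimal negative support
such that $I(v)=\ver(\tau)$ and $\sum_{a_j\in\tau}v_ja_j$ represents
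$\lambda$. These are the exponents counted in \cite{Saito}.
\end{remark}

\section{The case of a simplex}

In this section, $\conv(A)$ is a simplex with vertex set $V$, and $\Delta_w$
consists of its faces. We identify $\dim\Sol$ with
\[
\rank M_A(\beta)=\dim_{\kk(x)}\kk(x)\otimes_{\kk[x]}M_A(\beta),
\]
and then compare it with $\vol(A):=\vol(\conv(A))$.

Let $x^\circ$ be the point with $x^\circ_i=1$ for $i\in V$ and $x^\circ_j=0$
for $j\notin V$. The next lemma rests on the fact that $x^\circ$ is a
nonsingular point of the system. Its ingredients are standard (compare
\cite{Adolphson}, \cite[\S 8]{Katz} and \cite[\S 3]{BH}), and we include the
proof for completeness.

\begin{lemma}\label{lem:point}
The solutions of $M_A(\beta)$ in $\kk[[x-x^\circ]]$ form a space of dimension
$\rank M_A(\beta)$.
\end{lemma}

\begin{proof}
Write $M=M_A(\beta)$, and let $\mathfrak m\subset\kk[x]$ be the ideal of
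$x^\circ$. Since $I_A$ is homogeneous, the graded module of $M$ for the order
filtration is a quotient of
\[
R=\kk[x,\xi]\Big/\Bigl\langle\, \xi^{l_+}-\xi^{l_-}\ (l\in L),\ \
\sum_ja_{ij}x_j\xi_j\ (1\le i\le d)\Bigr\rangle .
\]
In $R/\mathfrak mR$, the linear relations give $\xi_i=0$ for $i\in V$. Every
other $\xi_j$ is then nilpotent, because a positive multiple of $a_j$ lies in
$\sum_{i\in V}\NN a_i$. By Nakayama's lemma, applied in each $\xi$-degree,
$R_{\mathfrak m}$ vanishes in large degrees. Thus $M_{\mathfrak m}$ is
finitely generated over $\kk[x]_{\mathfrak m}$.

It is also free. Indeed, in a nonzero relation among minimal generators, the
least order of vanishing of the coefficients at $x^\circ$ is positive.
Applying a suitable $\partial_j$ gives a nonzero relation in which this order
is smaller by one, and this cannot go on forever. Hence
$\rank M=\dim_\kk M/\mathfrak mM$.

Finally, by Taylor's formula, $f\mapsto(P\mapsto(Pf)(x^\circ))$ identifies
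$\kk[[x-x^\circ]]$ with the dual of $D/\mathfrak mD$. The solutions correspond
to the functionals that vanish on $H_A(\beta)$, that is, to the dual of
$M/\mathfrak mM$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{Saito}}]\label{thm:rank}
The basis of Corollary \ref{cor:basis}, expanded at $x^\circ$, is a
fundamental system of solutions. In particular,
\[
\rank M_A(\beta)=\dim\Sol
=\sum_{\tau}\sum_{\lambda\in E_\tau(\beta)}N(\tau,\lambda).
\]
\end{theorem}

\begin{proof}
Write $f\in\kk[[x-x^\circ]]$ as $\sum_m f_m x^m$, where $x^m$ runs through the
monomials in the variables outside $V$ and $f_m\in\kk[[x_i-1:i\in V]]$. Each
$m$ extends to a unique $u\in\kk^n$ with $Au=\beta$. The Euler equations are
equivalent to $x_i\partial_if_m=u_if_m$ for all $m$ and all $i\in V$. They
thus say that $f_m$ is a scalar multiple of the binomial series
$\prod_{i\in V}x_i^{u_i}$.

So the solutions of the Euler equations in $\kk[[x-x^\circ]]$ correspond
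bijectively to the formal sums $\sum c_ux^u$ over $Au=\beta$, $I(u)\subset V$.
This holds for every parameter, and the correspondence commutes with the
$\partial_j$. The toric equations may therefore be read on the formal sums,
where they split over the finitely many cosets in $X_V$. By
Lemma \ref{lem:solve}, the solutions have as a basis the $\phi_{C,I}$ with
$I\subset V$. Corollary \ref{cor:basis} and Lemma \ref{lem:point} finish the
proof.
\end{proof}

For $\kk={\bf C}$, these series converge near $x^\circ$, being formal
solutions at a nonsingular point. By Remark \ref{rem:fake}, they are multiples
of the series $\phi_v$ of \cite{SST} for fake exponents $v$ with minimal
negative support. Such series are canonical by \cite[Theorem 3.4.14]{SST}, a
fact that we do not use.

The {\it exceptional set} is
$\mathcal E(A)=\{\beta:\rank M_A(\beta)>\vol(A)\}$.

\begin{theorem}[{\cite[Theorem 6.6]{Saito}}]\label{thm:exceptional}
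We have $\beta\notin\mathcal E(A)$ if and only if the following holds for all
faces $\tau_1,\tau_2$: a vector $\lambda\in\kk(A\cap\tau_1\cap\tau_2)$ that
represents elements of both $E_{\tau_1}(\beta)$ and $E_{\tau_2}(\beta)$ also
represents an element of $E_{\tau_1\cap\tau_2}(\beta)$.
\end{theorem}

\begin{proof}
The set $E_{\conv(A)}(\beta)$ consists of the class of $\beta$, so
$|X_V|=\vol(A)$ by Lemma \ref{lem:cosets}. Each $C\in X_V$ contributes to the
rank the number of minimal members of $\{I\subset V:C\in X_I\}$. This family
is nonempty and upward closed, so it has exactly one minimal member if and
only if it is closed under intersection. Hence $\beta\notin\mathcal E(A)$ if
and only if $X_{\tau_1}\cap X_{\tau_2}=X_{\tau_1\cap\tau_2}$ for all
$\tau_1,\tau_2$. Both sides lie in $T_{\tau_1\cap\tau_2}$, and
Lemma \ref{lem:cosets} turns this equality into the stated condition.
\end{proof}

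\begin{theorem}[{\cite[Theorem 6.7]{Saito}}]\label{thm:CM}
The set $\mathcal E(A)$ is empty exactly when $\kk[\NN A]$ is
Cohen--Macaulay.
\end{theorem}

\begin{proof}
Take $(a_i)_{i\in V}$ as the coordinate basis, so that
$\NN^V\subset\NN A\subset\QQ_{\ge0}^V$, and divide $\NN A$ into its classes
$Q$ modulo $\ZZ^V$. The graded ring $\kk[\NN A]$ is finite over the polynomial
ring $\kk[\NN^V]$, so it is Cohen--Macaulay if and only if it is free over
that ring \cite[Chapter I, \S 5]{Stanley}. It is the direct sum of the modules
$\kk[Q]$, each isomorphic to a monomial ideal. Hence it is free if and only if
every $Q$ has the form $q+\NN^V$.

By Theorem \ref{thm:exceptional} and (\ref{eq:monoid}), the set
$\mathcal E(A)$ is empty if and only if
\begin{equation}\label{eq:intersect}
(Q+\ZZ^I)\cap(Q+\ZZ^J)=Q+\ZZ^{I\cap J}
\qquad\text{for all $Q$ and all $I,J\subset V$.}
\end{equation}
This is clear for $Q=q+\NN^V$. Conversely, assume (\ref{eq:intersect}), and
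let $q,q'\in Q$. Their coordinatewise minimum lies in $q+\ZZ^I$ and in
$q'+\ZZ^{V\setminus I}$, where $I=\{i:q_i>q'_i\}$. It therefore lies in $Q$.
Being bounded below and closed under minima, $Q$ has a least element $q$, and
$Q=q+\NN^V$.
\end{proof}

\begin{remark}
The use of freeness in the last proof is taken from \cite{Saito}. Formal
solutions along the coordinate subspace of a simplex were studied by
Fern\'andez-Fern\'andez \cite{FF}. Matusevich and Miller \cite{MM} described
$\mathcal E(A)$ for a simplex by local cohomology. For general $A$,
Theorem \ref{thm:CM} is due to Matusevich, Miller and Walther \cite{MMW}, and
the rank was computed by Berkesch \cite{Berkesch}. Both of these works use
Euler--Koszul homology.
\end{remark}

\end{document}
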